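\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\tf{{\mathfrak t}}
\newcommand\lf{{\mathfrak l}}
\newcommand\z{{\mathfrak z}}
\newcommand\af{{\mathfrak a}}
\newcommand\cf{{\mathfrak c}}
\newcommand\K{\mathbb K}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathcal A}
\newcommand\M{\mathcal M}
\newcommand\Rc{\mathcal R}
\newcommand\Sc{\mathcal S}
\newcommand\Cc{\mathcal C}
\newcommand\ZZ{\mathfrak Z}
\newcommand\DD{\mathfrak D}
\newcommand\val{\mathsf v}
\newcommand\Quot{\operatorname{Quot}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\ad{\operatorname{ad}}
\newcommand\id{\operatorname{id}}
\newcommand\ZP{\operatorname{Z}}
\newcommand\ZA{\mathcal Z}
\newcommand\quo{/\!/}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
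\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{defi}[Thm]{Definition}
\numberwithin{equation}{section}
\title{Central invariants of quantized actions on Poisson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let a connected reductive group $G$ act on a smooth affine complex
Poisson variety $X$, and let $*$ be an invariant star-product with
Kontsevich class $\pi_\hbar$. Suppose that regular invariants separate
general orbits and that the derived group of $G$ has a quantum moment
map. We prove that the center of $(\C[X]^G[[\hbar]],*)$ is isomorphic
to the Poisson center of $(\C[X]^G[[\hbar]],\pi_\hbar)$. Both
assumptions are automatic for symplectic $X$. The proof rests on a
comparison theorem that extends Losev's isomorphism from affine
symplectic varieties to Poisson varieties of arbitrary rank.
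\end{abstract}
\maketitle

\section{Introduction}\label{S_intro}
The subject of this paper is the behaviour of the center of an algebra
of invariants under quantization. The base field $\K$ is algebraically
closed of characteristic $0$. Throughout, $G$ is a connected reductive
group and $X$ is a smooth irreducible $G$-variety with an invariant
Poisson bivector $\pi$. We write $\ZP(\bullet)$ for Poisson centers and
$\ZA(\bullet)$ for associative ones.

Losev \cite{Losev} proved that
\begin{equation}\label{eq:Losev}
\ZP(\K[X]^G)[[\hbar]]\cong\ZA(\K[X][[\hbar]]^G)
\end{equation}
when $X$ is affine and symplectic and the star-product is an invariant
Fedosov product with a quantum moment map. Our aim is to dispense with
the symplectic form and, in the symplectic case, with the moment map.

It is convenient to treat classical and quantum objects together. A
\emph{deformation} $\A$ of $X$ will mean one of the following
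structures on $\mathcal O_X[[\hbar]]$.
\begin{itemize}
\item[(Q)] A $G$-invariant differential star-product $*$ quantizing
$\pi$. We set $\{a,b\}_\hbar:=(a*b-b*a)/\hbar$.
\item[(P)] A $G$-invariant formal Poisson bivector
$\pi_\hbar=\pi+\hbar\pi_1+\ldots$, with bracket
$\{\cdot,\cdot\}_\hbar$. Here $*$ denotes the usual product.
\end{itemize}
We call $\A$ \emph{Hamiltonian} if it is equipped with an equivariant
linear map $\g\to\K[X][[\hbar]]$, $\xi\mapsto\widehat H_\xi$, such that
$\{\widehat H_\xi,\cdot\}_\hbar$ is the velocity field $\xi_*$. Set
$$\ZZ(\A):=\{f\in\K[X]^G[[\hbar]]\mid \{f,\K(X)^G\}_\hbar=0\}.$$
This is the center of $\K[X]^G[[\hbar]]$ as soon as
\begin{equation}\label{eq:sep}
\K(X)^G=\Quot(\K[X]^G).
\end{equation}
For affine $X$, condition \eqref{eq:sep} holds if general orbits are
closed, if $X$ is a module over a semisimple group $G$, or if $X$ is
symplectic (Lemma \ref{Lem:sep}).

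Equivariant formality makes invariant star-products correspond to
invariant formal Poisson structures, see Definition \ref{defi:corr}.
Our main result is as follows.

\begin{Thm}\label{Thm:main}
Let $\K=\C$ and let $X$ be affine. Let $*$ and $\pi_\hbar$ be
corresponding deformations of types {\rm(Q)} and {\rm(P)}. Suppose that
one of them is Hamiltonian for the derived group $(G,G)$. Then there is
an isomorphism of $\C[[\hbar]]$-algebras $\ZZ(\pi_\hbar)\to\ZZ(*)$
congruent to the identity modulo $\hbar$. In particular, if
\eqref{eq:sep} holds, then
$$\ZP(\C[X]^G[[\hbar]],\pi_\hbar)\cong\ZA(\C[X]^G[[\hbar]],*).$$
\end{Thm}

Taking $\pi_\hbar=\pi$, we get \eqref{eq:Losev} for the Kontsevich
quantization of every smooth affine Hamiltonian Poisson variety
satisfying \eqref{eq:sep}. For affine symplectic $X$ we get the center
for every invariant star-product, whether or not a moment map exists
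(Corollary \ref{Cor:sympl}).

Theorem \ref{Thm:main} is deduced from a statement valid for any $\K$
and not necessarily affine $X$. For $x\in X$ let $\Cc_x(\A)$ be the
center of $\widehat{\mathcal O}_{X,x}[[\hbar]]$ with respect to
$\{\cdot,\cdot\}_\hbar$.

\begin{Thm}\label{Thm:comp}
Let $\A,\A'$ be Hamiltonian deformations of $X$ whose hamiltonians
agree modulo $\hbar$. Suppose that a series
$T=\id+\sum_{i>0}T_i\hbar^i$ of differential operators on $X$ restricts
to an algebra isomorphism $\Cc_x(\A)\to\Cc_x(\A')$ for all $x$ in a
dense open subset. Then there is an isomorphism of
$\K[[\hbar]]$-algebras $\Theta:\ZZ(\A)\to\ZZ(\A')$ congruent to the
identity modulo $\hbar$. If the general stabilizer is finite, then
$\Theta$ intertwines the Harish-Chandra maps \eqref{eq:HC} of $\A$ and
$\A'$.
\end{Thm}

Several earlier results are close to these. If $X$ is symplectic, one
can take $T=\id$ and the trivial deformation for $\A$, which gives back
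\eqref{eq:Losev}. The additional compatibility with the center of the
enveloping algebra stated in \cite[Theorem 1.1]{Losev} needs a
correction, see Example \ref{Ex:HC}. For $G=\{1\}$, Theorem
\ref{Thm:main} is Kontsevich's theorem on the center
\cite{Kontsevich,MT,CFT}, which we use. Knop's Harish-Chandra
homomorphism \cite{KnopHC} deals with cotangent bundles, and our
definition of $\ZZ$ is modeled on the algebra appearing there.

In the settings of Losev and Knop the Poisson center is algebraic over
$S(\g)^\g$, and Losev lifts it by solving algebraic equations. For a
Poisson variety it need not be algebraic even over the algebra
generated by $S(\g)^\g$ and all rational Casimir functions (Example
\ref{Ex:trans}). We therefore define $\Theta$ in a formal neighborhood
of one point, and then prove that it preserves rationality and creates
no poles.

One question is left open. If \eqref{eq:sep} fails, the center of
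$\K[X]^G[[\hbar]]$ can be larger than $\ZZ(\A)$. Theorem
\ref{Thm:comp} is false for these larger centers (Example
\ref{Ex:unstable}). We do not know whether Theorem \ref{Thm:main}
remains true for them, nor whether its assumption on $(G,G)$ is needed
when $\pi$ is degenerate.

The paper is organized as follows. Section \ref{S_ham} describes a
Galois covering of a Hamiltonian variety and its ramification. Section
\ref{S_quant} collects what we need about quantization. Both theorems
are proved in Section \ref{S_main}. Section \ref{S_cases} contains
special cases and examples.

\section{Hamiltonian actions}\label{S_ham}
In this section $X$ is equipped with equivariant hamiltonians
$H_\xi\in\K[X]$, so that $\{H_\xi,\cdot\}=\xi_*$, where $\xi_*$ is the
derivative of the action on functions. Set $n:=\dim X$, $F:=\K(X)$,
$K:=F^G$. Fix a Cartan subalgebra $\tf$ with Weyl group $W$, and an
invariant form on $\g$ that is rational and positive definite on the
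$\Q$-span of cocharacters. We identify $\g^*$ with $\g$ and $\tf^*$
with $\tf$. Let $\mu:X\to\g$ be the moment map.

The following construction adapts the cross-sections of Guillemin and
Sternberg \cite{GS} and Knop's torus action \cite{KnopCM}. Take the
closure of the image of $X$ in $\g\quo G=\tf/W$, and an irreducible
component of its preimage in $\tf$. Let $L$ be the centralizer of this
component, $W_L$ its Weyl group, $Z_L$ its connected center, and $\z$
the Lie algebra of $Z_L$. Every semisimple part $\mu(x)_{ss}$ is
conjugate to an element of $\z$. Set
$\lf^\circ:=\{y\in\lf\mid\g_{y_{ss}}\subset\lf\}$. Then
$\mu(x)\in\lf^\circ$ if and only if the centralizer of $\mu(x)_{ss}$ is
exactly $\lf$. Since $G\times_L\lf^\circ\to\g$ is \'etale,
$G\times_L\mu^{-1}(\lf^\circ)$ is an \'etale Galois covering of a dense
open subset of $X$ with group $N_G(L)/L$.

Choose a component $\Sigma$ of $\mu^{-1}(\lf^\circ)$ and set
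$$\widetilde X:=G\times_L\Sigma,\quad \widetilde F:=\K(\widetilde X),
\quad\widetilde K:=\widetilde F^G,\quad
\Gamma:=\operatorname{Gal}(\widetilde F/F)\subset N_G(L)/L.$$
The morphism $\lambda:\widetilde X\to\z$, $[g,s]\mapsto\mu(s)_{ss}$, is
$G$-invariant and $\Gamma$-equivariant. The group $\Gamma$ acts freely
on its image, so $\widetilde F=F\widetilde K$.

Let $\z_0$ be the Lie algebra of the kernel of the action of $Z_L$ on
$\Sigma$. Let $\af$ be the orthogonal complement of $\z_0$ in $\z$, and
$r:=\dim\af$. The subspace $\af\subset\tf$ is rational and
$\Gamma$-stable, and
$\K[\tf]^{W_L}=\K[\af]\otimes\K[\af^\perp]^{W_L}$. For a function $p$
on $\tf$ put
$$\overline p:=p\circ\lambda,\qquad\delta_p:=\{\overline p,\cdot\}.$$
This applies in particular to elements of $\af$, viewed as linear
functions. Let $V_\chi$ denote the simple $G$-module with extremal
weight $\chi$.

\begin{Lem}\label{Lem:cover}
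\begin{enumerate}
\item At a general point of $\widetilde X$, the common kernel of the
differentials of the elements of $K$ and of the $H_\xi$ has dimension
$r$ and is spanned by the $\delta_\zeta$, $\zeta\in\af$. If the general
stabilizer is finite, then $\af=\tf$.
\item There is a lattice $\Lambda\subset\af$ of rank $r$, consisting of
characters of $L$, such that for each $\chi\in\Lambda$ some nonzero
$m\in\Hom_G(V_\chi,\widetilde F)$ satisfies
$\delta_\zeta m=(\chi,\zeta)m$ for all $\zeta\in\af$.
\end{enumerate}
\end{Lem}
\begin{proof}
At a point of $\Sigma$ the functions $\overline\zeta$ and $H_\zeta$
have the same differential: they agree on $\Sigma$, and both
differentials vanish along the $G$-orbit. Hence $\delta_\zeta$ is the
velocity field of $\zeta$ for the action $z[g,s]=[g,zs]$ of $Z_L$.

A dense open subset of $\Sigma$ is mapped by $\mu$ into the sum of $\z$
and one nilpotent $L$-orbit. So for general $s\in\Sigma$ the image of
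$d_s\mu$ lies in $\z+[\g,\mu(s)]$. Write
$\g_{\mu(s)}=\z\oplus\mathfrak k$ with $\mathfrak k\subset[\lf,\lf]$.
Any $\xi\in\mathfrak k$ is orthogonal to that image, so $d_sH_\xi=0$
and $\xi\in\g_s$. Therefore
\begin{equation}\label{eq:stab}
\g_s=\z_0\oplus\mathfrak k.
\end{equation}
By Rosenlicht's theorem, the common kernel in (1) is
$\g s\cap\ker d_s\mu=\g_{\mu(s)}s=\af s$. If $\g_s=0$, then $\z_0=0$
and $[\lf,\lf]=0$. This proves (1).

By \eqref{eq:stab}, the kernel of the action of $Z_L$ on the rational
quotient of $\Sigma$ by $(L,L)$ has Lie algebra $\z_0$. So the weights
of $L$-semiinvariants in $\K(\Sigma)$ form a lattice $\Lambda$ of rank
$r$ in $\af$. Let $\varphi$ be a semiinvariant of weight $\chi$. A
nonzero vector $v^*\in V_\chi^*$ of weight $-\chi$ spans an $L$-stable
line. Put $m(v)([g,s]):=\varphi(s)\langle v^*,g^{-1}v\rangle$.
\end{proof}

Now let $E\subset X$ be a prime divisor whose valuation is nontrivial
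on $K$. Extend it to a valuation $\val$ of $\widetilde F$. The inertia
group $I\subset\Gamma$ is cyclic. Let $O$ be the valuation ring of
$\widetilde F^I$. It is essentially \'etale over $\mathcal O_{X,E}$, so
every polydifferential operator on $X$ preserves $O$. Set
$K_1:=\widetilde K^I$, normalize $\val$ by $\val(K_1^\times)=\Z$, and
choose $\varpi\in K_1$ with $\val(\varpi)=1$.

\begin{Prop}\label{Prop:ram}
There is an orthogonal basis $\chi_1,\ldots,\chi_r\in\Lambda$ of $\af$
such that one of the following holds.
\begin{itemize}
\item[(I)] The group $I$ fixes all $\chi_i$. In this case put
$u_i:=\chi_i$.
\item[(II)] A generator of $I$ changes the sign of $\chi_1$ and fixes
the other $\chi_i$, and $\val(\overline\chi_1)=1/2$. In this case put
$u_1:=\chi_1^2$ and $u_i:=\chi_i$ for $i>1$.
\end{itemize}
In both cases, if $a_i\in K_1$ and $\sum a_i\delta_{u_i}$ preserves
$O$, then all $a_i$ lie in $O$.
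\end{Prop}
\begin{proof}
We first check the following claim.
\begin{itemize}
\item[($\dagger$)] If $\zeta_i\in\af$ are linearly independent,
$a_i\in\widetilde K$, and $\delta=\sum a_i\delta_{\zeta_i}$ preserves
$O$, then $\val(a_i)\geqslant0$ for all $i$.
\end{itemize}
Indeed, $\delta$ is $\widetilde K$-linear, and $O$ spans $\widetilde F$
over $\widetilde K$ because $F\subset O[\varpi^{-1}]$. So for any
$\varphi\in\widetilde F$ the numbers $\val(\delta^j\varphi)$,
$j\geqslant 0$, are bounded below. Applying this to the eigenfunctions
of Lemma \ref{Lem:cover}(2), we get
$\val(\sum a_i(\chi,\zeta_i))\geqslant0$ for all $\chi\in\Lambda$. This
gives ($\dagger$).

Let $\zeta\in\af$ be an eigenvector of $I$ with nontrivial character,
and $\kappa:=\val(\overline\zeta)$. We have $\kappa\geqslant0$, since
$\overline\zeta$ is integral over $\K[X]$. Also $\kappa\notin\Z$, since
$I$ acts trivially on the residue field of $\val$. For $k:=|I|$ write
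$\overline\zeta^{\,k}=\varpi^{k\kappa}b$ with $b\in O^\times$. Then
\begin{equation}\label{eq:log}
\overline\zeta^{\,-1}\delta_\zeta-\kappa\varpi^{-1}\{\varpi,\cdot\}
=(kb)^{-1}\{b,\cdot\}
\end{equation}
preserves $O$. Multiplying by $\varpi$ and using ($\dagger$), we find
$\kappa<1$. Suppose that $\zeta'$ is a second such eigenvector, not
proportional to $\zeta$, with value $\kappa'$. By \eqref{eq:log},
$\kappa'\overline\zeta^{\,-1}\delta_\zeta-
\kappa\overline{\zeta'}^{\,-1}\delta_{\zeta'}$ preserves $O$, which
contradicts ($\dagger$).

So a generator of $I$ has at most one eigenvalue different from $1$ on
$\af$, counted with multiplicity. As $I$ preserves $\Q\Lambda$, that
eigenvalue is $-1$, and then $\kappa=1/2$. The last assertion follows
from ($\dagger$). In case (II) it gives $\val(a_1)\geqslant-1/2$, which
suffices because $\val(K_1^\times)=\Z$.
\end{proof}

\section{Kontsevich quantization}\label{S_quant}
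Let $\A$ be a deformation. Put $\epsilon:=\hbar$ in case (Q) and
$\epsilon:=0$ in case (P). Then $a*b-b*a=\epsilon\{a,b\}_\hbar$, and
$\{a,\cdot\}_\hbar$ is a derivation of both operations. The words
``commute'' and ``center'' will always refer to
$\{\cdot,\cdot\}_\hbar$, and powers of elements of $\A$ are $*$-powers.
Being bidifferential, the operations extend to \'etale coverings,
completed local rings and their fraction fields.

We will use the following remark several times.
\begin{itemize}
\item[($\ddagger$)] If $\{f,\cdot\}_\hbar$ is nonzero on a subalgebra
$B[[\hbar]]$, then its lowest nonzero coefficient on $B$ is a
derivation. This derivation kills the reduction modulo $\hbar$ of every
element of $B[[\hbar]]$ commuting with $f$.
\end{itemize}

Let $e$ be a variable and let $U_e$ be the quotient of the tensor
algebra of $\g$ over $\K[e]$ by the relations
$\xi\eta-\eta\xi=e[\xi,\eta]$. For a nonzero value of $e$ it acts on a
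$\g$-module by $\xi\mapsto e\xi$. The Harish-Chandra isomorphism
assigns to $p\in\K[\tf]^W$ the invariant element $z_p\in U_e$ acting by
$p(e(\omega+\rho))$ on the simple module with highest weight $\omega$.
If $\A$ is Hamiltonian, we have a homomorphism
$U_e\to\K[X][[\hbar]]$, $a\mapsto\widehat a$, sending $\xi$ to
$\widehat H_\xi$ and $e$ to $\epsilon$. It yields the
\emph{Harish-Chandra map}
\begin{equation}\label{eq:HC}
\K[\tf]^W\to\ZZ(\A),\qquad p\mapsto\widehat p:=\widehat{z_p},
\end{equation}
with $\widehat p\equiv\overline p$ modulo $\hbar$.

In the rest of the section $\K=\C$ and $X$ is affine. We recall
Dolgushev's form of the formality theorem \cite{Dolgushev}. Its version
for smooth affine varieties is in \cite[Section 2]{DolgushevVdB}; the
triviality of the canonical bundle assumed in that paper plays no role
in the construction.

Fix a $G$-invariant torsion-free connection on $X$, which exists since
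$G$ is reductive. Let $\mathfrak T$ and $\DD$ be the spaces of
differential forms on $X$ with values in fiberwise polyvector fields,
respectively polydifferential operators, on the formal neighborhood of
the zero section of the tangent bundle. Functions are placed in degree
$-1$. Both spaces carry the Fedosov differential, written in a local
frame as $d+\ad A$, where $A$ is a $1$-form with values in fiberwise
vector fields. On $\DD$ one adds the Hochschild differential. There are
$G$-equivariant quasi-isomorphisms
\begin{equation}\label{eq:form}
T_{poly}(X)\xrightarrow{\ \tau\ }\mathfrak T
\overset{\mathcal U}{\rightsquigarrow}\DD
\xleftarrow{\ \tau\ }D_{poly}(X).
\end{equation}
The maps $\tau$ are Taylor expansions in normal coordinates. They are
morphisms of dg Lie algebras, and their images consist of the flat
$0$-forms. The $L_\infty$-morphism $\mathcal U$ is Kontsevich's
morphism $(U_j)_{j\geqslant1}$ applied fiberwise and twisted by $A$.
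Recall that $U_j$, $j\geqslant2$, vanishes if one of its arguments is a
linear or constant vector field. The construction is given by
differential operators and applies equally with
$\widehat{\mathcal O}_{X,x}$ in place of $\C[X]$.

\begin{defi}\label{defi:corr}
Let $\gamma_0,\gamma_1\in\hbar\DD^G[[\hbar]]$ be the Maurer--Cartan
elements obtained via \eqref{eq:form} from $\hbar\pi_\hbar$ and from
$*$. We say that $\pi_\hbar$ and $*$ \emph{correspond} if $\gamma_0$
and $\gamma_1$ are gauge equivalent in $\hbar\DD^G[[\hbar]]$.
\end{defi}

Passing to $G$-invariants preserves the quasi-isomorphisms
\eqref{eq:form}. So we get a bijection between the equivariant
equivalence classes of deformations of types (P) and (Q).

The next proposition is essentially known: for manifolds, compare (1)
with \cite[Theorem 1.2]{CFT} and (2) with \cite{ENST}. We need both
assertions for the same star-product, so we give a proof.

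\begin{Prop}\label{Prop:K}
Let $\pi_\hbar$ and $*$ correspond.
\begin{enumerate}
\item Some series $T=\id+\sum_{i>0}T_i\hbar^i$ of differential
operators restricts to an algebra isomorphism
$\Cc_x(\pi_\hbar)\to\Cc_x(*)$ for all $x\in X$.
\item For $\xi\in\g$, the derivation $\xi_*$ has the form
$\{f,\cdot\}_\hbar$ for $\pi_\hbar$ if and only if it has this form for
$*$. If $\pi_\hbar$ is Hamiltonian, then so is $*$, with the same
hamiltonians modulo $\hbar$.
\end{enumerate}
\end{Prop}
\begin{proof}
Write $d_\gamma$ for the differential of $\DD[[\hbar]]$ twisted by
$\gamma$. Let $g\in\hbar\DD^G[[\hbar]]$ be an element of degree $0$
whose gauge flow $\dot\gamma=-d_\gamma g$ leads from $\gamma_0$ to
$\gamma_1$. Let $\Phi$ be the composition of $\tau$, the tangent map of
$\mathcal U$ at $\tau(\hbar\pi_\hbar)$, and $\exp(\ad g)$. It is a
quasi-isomorphism from the Poisson complex of $\hbar\pi_\hbar$ to
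$(\DD[[\hbar]],d_{\gamma_1})$. The Hochschild complex of $*$ maps
quasi-isomorphically to the same complex by $\tau$.

For a function $f$ let $Tf$ be the restriction of $\Phi(f)$ to the zero
section. Over $\widehat{\mathcal O}_{X,x}$ the cohomology groups of
degree $-1$ are the centers, so $T$ is a bijection
$\Cc_x(\pi_\hbar)\to\Cc_x(*)$. On functions, the tangent map of
$\mathcal U$ is the fiberwise tangent map of Kontsevich's morphism.
That map takes products of Casimir functions to star-products, see
\cite[Section 8.2]{Kontsevich} and \cite{MT}. The map $\exp(\ad g)$
intertwines the fiberwise products defined by $\gamma_0$ and
$\gamma_1$. This proves (1).

Let $\iota$ be the contraction of forms with $\xi_*$. As the connection
is invariant, $\xi$ acts on $\DD$ in a local frame by
$[d,\iota]+\ad l$, where $l$ is a fiberwise linear vector field.
Evaluating on flat functions gives $\tau(\xi_*)=l-\iota A$. For an
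invariant Maurer--Cartan element $\gamma$ put
$\xi_\gamma:=\tau(\xi_*)-\iota\gamma$. Then $\xi$ acts by
$[d_\gamma,\iota]+\ad\xi_\gamma$. Since $g$ is invariant, along the
flow we have
$$\dot\xi_\gamma=\iota d_\gamma g=[g,\xi_\gamma]-d_\gamma\iota g.$$
Hence $\exp(\ad g)\xi_{\gamma_0}$ differs from
$\xi_{\gamma_1}=\tau(\xi_*)$ by a coboundary. On the other hand,
$A+\gamma_0=\sum_jU_j(a,\ldots,a)/j!$ with $a=A+\tau(\hbar\pi_\hbar)$.
Applying $\iota$ and using that $l$ is linear, we get
$$\xi_{\gamma_0}=\sum_{j\geqslant0}\frac1{j!}
U_{j+1}(\tau(\xi_*),a,\ldots,a).$$
Thus $\Phi(\xi_*)=\tau(\xi_*)+d_{\gamma_1}k$ for some $k$ of degree
$-1$. So $\hbar\xi_*$ is exact in the Poisson complex if and only if it
is exact in the Hochschild complex. If $f$ is a primitive in the
former, then $\Phi(f)-\hbar k=\tau(f')$ for a primitive $f'$ in the
latter, and $f'\equiv f$ modulo $\hbar$. Averaging over $G$ makes the
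hamiltonians equivariant.
\end{proof}

\section{The proof of the main theorem}\label{S_main}
We begin with Theorem \ref{Thm:comp}. Let $\A$ be a Hamiltonian
deformation, and use the notation of Section \ref{S_ham} for the
reductions $H_\xi$ of $\widehat H_\xi$. Let $\Delta$ be the product of
the roots of $\g$ that are not roots of $\lf$. The algebra
$P:=\K[\tf]^{W_L}[\Delta^{-1}]$ is \'etale over $P_0:=\K[\tf]^W$. The
first lemma is a version of the recursive lifting in \cite{Losev}.

\begin{Lem}\label{Lem:lift}
The map \eqref{eq:HC} extends uniquely to a homomorphism
$P\to\K[\widetilde X]^G[[\hbar]]$, $p\mapsto\widehat p$, such that
$\widehat p\equiv\overline p$ modulo $\hbar$ and $\widehat p$ commutes
with $\widetilde K$. This extension is $\Gamma$-equivariant.
\end{Lem}
\begin{proof}
Modulo $\hbar$ we take $p\mapsto\overline p$. Suppose that the
extension is constructed modulo $\hbar^k$. The elements of
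$\K[\widetilde X]^G[\hbar]/(\hbar^{k+1})$ commuting with $\widetilde K$
modulo $\hbar^k$ form a commutative ring, because
$a*b-b*a=\epsilon\{a,b\}_\hbar$. By \'etaleness there is a unique lift
to this ring extending \eqref{eq:HC}. For $b\in\widetilde K$, the
coefficient of $\hbar^k$ in $\{\widehat p,b\}_\hbar$ is a derivation of
$P$ vanishing on $P_0$, so it is zero. The same argument covers $k=0$.
Equivariance follows from uniqueness.
\end{proof}

Let $V$ be a finite-dimensional $G$-module with set of weights $\Xi$,
and put $\M:=\Hom_G(V,\widetilde F)[[\hbar]]$. For $p\in P$ consider
the operators $R_pm:=m*\widehat p$ and $D_pm:=\{\widehat p,m\}_\hbar$
on $\M$. They commute with each other and satisfy
\begin{equation}\label{eq:Leib}
D_{pp'}=R_pD_{p'}+R_{p'}D_p+\epsilon D_pD_{p'}.
\end{equation}
Set $\nabla_\nu p(y):=(p(y+e\nu)-p(y))/e$. In the ring
$N:=\prod_{\nu\in\Xi}\K[\tf][\Delta^{-1}][[e]]$ consider the elements
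$r_p:=(p)_\nu$ and $d_p:=(\nabla_\nu p)_\nu$. The next statement is an
\'etale form of Kostant's theorem on infinitesimal characters of tensor
products \cite{Kostant}.

\begin{Prop}\label{Prop:Kostant}
Every polynomial relation among $e$ and the elements $r_p,d_p$,
$p\in P$, is also satisfied by $\epsilon$ and the operators $R_p,D_p$.
\end{Prop}
\begin{proof}
First consider relations involving only $p\in P_0$. Make the free right
module $V\otimes U_e$ a bimodule by
$\xi(v\otimes a)=e\,\xi v\otimes a+v\otimes\xi a$. For $m\in\M$ the map
$v\otimes a\mapsto m(v)*\widehat a$ is an equivariant bimodule
homomorphism. It intertwines $e^{-1}[z,\cdot]$ with
$\{\widehat z,\cdot\}_\hbar$ for $z\in\g$, hence for all $z\in U_e$ by
the Leibniz rule. So it suffices to verify the relation for right
multiplication by $z_p$ and for $e^{-1}[z_p,\cdot]$. These operators
belong to $\End(V)\otimes U_e$, whose elements are separated by the
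modules $V\otimes V_\omega$ with $\omega$ dominant and
$e\in\K^\times$. Such a module is a direct sum of modules with highest
weights $\omega+\nu$, $\nu\in\Xi$. On a summand our operators are the
scalars $p(y)$ and $\nabla_\nu p(y)$, where $y=e(\omega+\rho)$. So the
relation holds.

Thus the subalgebra $Q_0$ of $N_0:=\prod_\nu\K[\tf][e]$ generated by
$e$ and $r_p,d_p$, $p\in P_0$, acts on $\M$. Hence so does
$Q:=P\otimes_{P_0}Q_0$, with $p\in P$ acting by $R_p$. We have
$Q_0\subset N_0^W$, where $W$ also permutes the factors. The map
$Q\to N_0[\Delta^{-1}]$ is injective: $Q$ is torsion-free over $P_0$ by
flatness of $P$, and over $\Quot(P_0)$ injectivity is Galois descent.
Both rings are finite $P[e]$-modules. So the $e$-adic completion
$Q^\wedge$, which still acts on $\M$, embeds into $N$.

By \'etaleness, the homomorphism $P_0\to Q^\wedge$,
$p\mapsto r_p+ed_p$, extends to a homomorphism $P\to Q^\wedge$
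congruent to $p\mapsto r_p$ modulo $e$. Such an extension is unique
even with values in $N$, so it is given by the same formula. Therefore
$d_p\in Q^\wedge$ for all $p\in P$. Let $D'_p$ be its action on $\M$.
These operators satisfy \eqref{eq:Leib} and coincide with $D_p$ for
$p\in P_0$. The lowest coefficient of $p\mapsto D_p-D'_p$ is then a
derivation of $P$ vanishing on $P_0$. Hence $D'_p=D_p$.
\end{proof}

Apply this to $V=V_\chi$ with $\chi\in\Lambda$. The operator $D_\chi$
is diagonalizable with eigenvalues among the numbers $(\nu,\chi)$,
$\nu\in\Xi$, and $(\nu,\chi)<(\chi,\chi)$ for $\nu\ne\chi$. Let $\Pi$
be its spectral projector for the eigenvalue $(\chi,\chi)$. It is a
polynomial in $D_\chi$ and corresponds to the idempotent of the factor
$\nu=\chi$ of $N$. If $m\in\Hom_G(V_\chi,\widetilde F)$ satisfies
$\delta_\chi m=(\chi,\chi)m$, then $\widehat m:=\Pi m$ is congruent to
$m$ modulo $\hbar$, and
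\begin{equation}\label{eq:shift}
\{\widehat p,\widehat m\}_\hbar=\widehat m*\widehat{\nabla_\chi p}
\qquad(p\in\K[\tf]^{W_L}),
\end{equation}
where $e$ is replaced by $\epsilon$.

\begin{Cor}\label{Cor:central}
For $p\in\K[\af^\perp]^{W_L}$ the element $\widehat p$ is central in
$\widetilde F[[\hbar]]$.
\end{Cor}
\begin{proof}
It commutes with $K$, with the $\widehat H_\xi$, and by
\eqref{eq:shift} with all $\widehat m$. By Lemma \ref{Lem:cover}, no
nonzero derivation of $\widetilde F$ kills the reductions of all these
elements. Now use ($\ddagger$).
\end{proof}

The key step is the following. It does not follow from integrality
alone, as the series $\sqrt{t^2+\hbar}=t+\hbar/(2t)+\ldots$ shows.

\begin{Prop}\label{Prop:reg}
In the notation of Proposition \ref{Prop:ram}, all $\widehat u_i$ lie
in $O[[\hbar]]$.
\end{Prop}
\begin{proof}
By Lemma \ref{Lem:lift}, $\widehat u_i\in K_1[[\hbar]]$. Let $q\in P_0$
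be the quadratic form $y\mapsto(y,y)$. Note that
$\widehat q\in\K[X][[\hbar]]$.

Let $\chi\in\Lambda$ be $I$-invariant. The solutions of
$\delta_\chi m=(\chi,\chi)m$ in $\Hom_G(V_\chi,\widetilde F)$ form a
nonzero $\widetilde K$-vector space with a semilinear action of $I$. By
Galois descent it contains a nonzero invariant $m$. Multiplying by a
power of $\varpi$, we may assume that $m(V_\chi)$ lies in $O$ but not
in $\varpi O$. Then
\begin{equation}\label{eq:prim}
b\in K_1,\quad b\,m(V_\chi)\subset O\quad\Longrightarrow\quad b\in O.
\end{equation}

We claim that $\widehat m$ takes values in $O[[\hbar]]$. Since
$\overline\chi\in O\cap K_1$, the operator
$D:=\{\overline\chi,\cdot\}_\hbar$ preserves
$\Hom_G(V_\chi,O)[[\hbar]]$. It commutes with $D_\chi$ and is congruent
to $D_\chi$ modulo $\hbar$. Given $k$, choose a polynomial $\Pi_k(t)$
congruent to $1$ modulo $(t-(\chi,\chi))^k$ and to $0$ modulo
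$(t-(\nu,\chi))^k$ for all weights $\nu\neq\chi$. Then
$\Pi_k(D)\equiv\Pi$ modulo $\hbar^k$, and the claim follows.

By \eqref{eq:shift},
$\{\widehat q,\widehat m\}_\hbar=
\widehat m*(2\widehat\chi+\epsilon(\chi,\chi))$. So
$\widehat m*\widehat\chi$ takes values in $O[[\hbar]]$. Using
\eqref{eq:prim} and induction on the power of $\hbar$, we get
$\widehat\chi\in O[[\hbar]]$.

It remains to treat $\widehat u_1$ in case (II). The polynomial
$q-\sum_i\chi_i^2/(\chi_i,\chi_i)$ belongs to $\K[\af^\perp]^{W_L}$. By
Corollary \ref{Cor:central} and what we have just proved,
$\{\widehat u_1,\cdot\}_\hbar$ preserves $O[[\hbar]]$. Suppose that
some coefficient of $\widehat u_1$ is not in $O$, and let $a$ be the
first one. Then $\{a,\cdot\}$ preserves $O$. Write
$a=\overline u_1^{\,-k}b$ with $k>0$ and $b\in O^\times$. The
derivation
$$k\,\overline u_1^{\,-1}\delta_{u_1}
=b^{-1}\{b,\cdot\}-a^{-1}\{a,\cdot\}$$
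preserves $O$. This contradicts Proposition \ref{Prop:ram}.
\end{proof}

Next we pass to a formal neighborhood. Fix algebraically independent
$w_1,\ldots,w_r\in\K[\af]^\Gamma$. By Lemma \ref{Lem:cover}, a general
point $\widetilde x\in\widetilde X$, with image $x\in X$, has the
following properties.
\begin{itemize}
\item The fields $\delta_{w_1},\ldots,\delta_{w_r}$ are linearly
independent at $\widetilde x$.
\item There are functions $b_1,\ldots,b_{n-r}$, regular at $x$ and with
independent differentials there, each of which is an element of $K$ or
some $H_\xi$.
\item Some transcendence basis of $K$ is regular at $x$.
\end{itemize}
Put $\widehat b_j:=b_j$ or $\widehat H_\xi$ accordingly. Let $y_0$ be
the projection of $\lambda(\widetilde x)$ to $\af$. Call
$u_1,\ldots,u_r\in\K[\af]$ \emph{admissible} if their Jacobian is
nonzero at $y_0$. The system $(w_i)$ is admissible. Hence $y_0$ is not
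fixed by a reflection in $\Gamma$, and all systems $(u_i)$ from
Proposition \ref{Prop:ram} are admissible too.

Set $\widehat{\mathcal O}:=\widehat{\mathcal O}_{X,x}=
\widehat{\mathcal O}_{\widetilde X,\widetilde x}$, so that
$\widetilde F\subset\Quot(\widehat{\mathcal O})$. Equip
$\Rc:=\widehat{\mathcal O}[[\hbar]]$ with the topology of
coefficientwise convergence. Since $*$ is differential, any ordered
$*$-power series in finitely many elements whose reductions vanish at
$x$ converges. Let $\Rc_0\subset\Rc$ be the centralizer of
$\{\widehat p\mid p\in\K[\af]\}$, and let $\Sc$ be the center of
$\Rc_0$.

\begin{Lem}\label{Lem:local}
\begin{enumerate}
\item Let $(u_i)$ be admissible and $y_i:=\widehat u_i-u_i(y_0)$. Then
$\Sc$ is the algebra of formal power series
$\Cc_x(\A)[[y_1,\ldots,y_r]]$.
\item The elements of $\Sc$ are $\g$-invariant, and
$\ZZ(\A)=\Sc\cap\K[X][[\hbar]]$.
\end{enumerate}
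\end{Lem}
\begin{proof}
Every $\widehat p$, $p\in\K[\af]$, is a power series in the $y_i$. So
$\Rc_0$ is the common kernel of the commuting operators
$D_i:=\{y_i,\cdot\}_\hbar$. Their reductions are commuting vector
fields, independent at $x$. By the formal Poincar\'e lemma, applied
order by order in $\hbar$, there are $\theta_1,\ldots,\theta_r\in\Rc$
such that $(D_i\theta_j)$ is the identity matrix. The reductions of the
$\theta_i$ and the $b_j$ together form a coordinate system at $x$.

The derivations $\partial_j:=\{\cdot,\theta_j\}_\hbar$ preserve
$\Rc_0$, hence $\Sc$. They commute on $\Sc$ because
$\{\theta_i,\theta_j\}_\hbar\in\Rc_0$, and $(\partial_jy_i)$ is the
identity matrix. An element of $\Sc$ killed by all $\partial_j$
commutes with the $\theta_j$ and the $\widehat b_j$, so it lies in
$\Cc_x(\A)$ by ($\ddagger$). Conversely, $\Cc_x(\A)$ lies in $\Sc$ and
is killed by the $\partial_j$. Now (1) is Taylor's formula: $f\in\Sc$
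is uniquely written as $\sum c_\alpha*y^\alpha$ with central
$c_\alpha$, namely
$$c_\alpha=\sum_\beta\frac{1}{\alpha!\,\beta!}
(-y)^\beta*\partial^{\alpha+\beta}f.$$

The algebra $\Rc_0$ contains all $\widehat H_\xi$ and a transcendence
basis of $K$. So the elements of $\Sc$ are $\g$-invariant, and
$\Sc\cap\K[X][[\hbar]]\subset\ZZ(\A)$ by ($\ddagger$). The reduction of
an element of $\Rc_0$ is killed by the $\delta_{u_i}$, so it is a power
series in the $b_j-b_j(x)$. By induction on the power of $\hbar$, the
$\widehat b_j$ generate $\Rc_0$ topologically over $\K[[\hbar]]$. Any
$f\in\ZZ(\A)$ commutes with the $\widehat b_j$, hence with $\Rc_0$. As
$y_i\in\Rc_0$, this gives $f\in\Sc$.
\end{proof}

Left multiplication by $y_i$ is the sum of right multiplication by
$y_i$ and $\epsilon D_i$. So the Leibniz rule and Lemma
\ref{Lem:local}(1) give
\begin{equation}\label{eq:chain}
\{f,a\}_\hbar=\sum_{\alpha\ne0}\frac{\epsilon^{|\alpha|-1}}{\alpha!}
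\,D^\alpha(a)*\partial^\alpha f\qquad(f\in\Sc).
\end{equation}
This is an identity between series of differential operators in $a$, so
it holds for all $a\in\Quot(\widehat{\mathcal O})$.

\begin{proof}[Proof of Theorem \ref{Thm:comp}]
Objects attached to $\A'$ are marked with a prime. The constructions of
Section \ref{S_ham} are the same for $\A$ and $\A'$. Choose
$\widetilde x$ as above, with $x$ in the open set from the statement.
By Lemma \ref{Lem:local}, the formula
$$\Theta\Big(\sum_\alpha c_\alpha*y^\alpha\Big):=
\sum_\alpha T(c_\alpha)*'(y')^\alpha$$
defines an isomorphism $\Sc\to\Sc'$ congruent to the identity modulo
$\hbar$. It sends $\widehat p$ to $\widehat p\,'$ for all
$p\in\K[\af]$. It does not depend on the admissible system, since two
such systems are related by a formal substitution with coefficients in
$\K$.

We need another expression for $\Theta$. For a series $S$ of
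differential operators put
$$(\ad_iS)(a):=y'_i*'S(a)-S(y_i*a).$$
The maps $\ad_i$ commute. Modulo $\hbar$ they are commutators with
functions, which lower the order of a differential operator. So for
each $k$ we have $\ad^\alpha T\equiv0$ modulo $\hbar^k$ for all but
finitely many $\alpha$. We claim that
\begin{equation}\label{eq:Theta}
\Theta(f)=\sum_\alpha\frac1{\alpha!}(\ad^\alpha T)(\partial^\alpha f).
\end{equation}
Indeed, for $f=c*y^\beta$ with central $c$, the right-hand side is
$\sum_\alpha\binom\beta\alpha(\ad^\alpha T)(y^{\beta-\alpha}*c)$. By
the binomial formula this equals $(y')^\beta*'T(c)$. The general case
follows by continuity.

Now consider either of the following pairs, consisting of a ring
$B\subset\widetilde F$ and an admissible system:
\begin{itemize}
\item[(a)] $B=F$ and $u_i=w_i$;
\item[(b)] $B=O$ and $(u_i)$ as in Proposition \ref{Prop:ram}, for a
divisor $E$.
\end{itemize}
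By Lemma \ref{Lem:lift} in case (a) and Proposition \ref{Prop:reg} in
case (b), we have $y_i,y_i'\in B[[\hbar]]$. So all $D_i$ and all
$\ad^\alpha T$ preserve $B[[\hbar]]$. Moreover,
\begin{equation}\label{eq:sat}
a_i\in\widehat{\mathcal O}^{\g},\quad
\Big(\sum a_i\delta_{u_i}\Big)(B)\subset B
\quad\Longrightarrow\quad a_i\in B.
\end{equation}
Indeed, $a_i\in\Quot(B)$ by Cramer's rule. In case (b) it follows that
$a_i\in K_1$, and Proposition \ref{Prop:ram} applies.

Let $f\in\ZZ(\A)$. We show that $\partial^\alpha f\in B[[\hbar]]$ for
all $\alpha$. Suppose that the coefficients of $\hbar^j$, $j<k$, of all
$\partial^\alpha f$ lie in $B$. Suppose also that the coefficient of
$\hbar^k$ in $h:=\partial^\beta f$ lies in $B$, as it does for
$\beta=0$. Apply \eqref{eq:chain} to $h$ and $a\in B$, and compare the
coefficients of $\hbar^k$. All terms are known to lie in $B$ except
$\sum_i(\partial_ih)_k\,\delta_{u_i}(a)$, where the subscript $k$
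denotes the coefficient of $\hbar^k$. By \eqref{eq:sat},
$(\partial_ih)_k\in B$. Induction on $|\beta|$ and then on $k$ proves
the assertion. By \eqref{eq:Theta} we get $\Theta(f)\in B[[\hbar]]$.

Case (a) shows that the coefficients of $\Theta(f)$ lie in $F$, hence
in $K$. They have no poles along a divisor whose valuation is trivial
on $K$. By case (b) they have no poles along the other divisors. As $X$
is normal, $\Theta(f)\in\Sc'\cap\K[X][[\hbar]]=\ZZ(\A')$. The same
argument applies to $\Theta^{-1}$, which is constructed from $T^{-1}$.
Finally, if the general stabilizer is finite, then $\af=\tf$, so
$\Theta(\widehat p)=\widehat p\,'$ for all $p\in\K[\tf]^W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
If $\pi_\hbar$ is Hamiltonian for the whole group $G$, the theorem
follows from Proposition \ref{Prop:K} and Theorem \ref{Thm:comp}. In
general we adjoin the missing hamiltonians as new variables.

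By Proposition \ref{Prop:K}(2) and averaging, $\pi_\hbar$ has
$G$-equivariant hamiltonians for $[\g,\g]$. Let $\zeta_i$ be a basis of
the center $\cf$ of $\g$, and $t_i$ the corresponding coordinates on
$\cf^*$. Set
$$X^+:=X\times\cf^*,\qquad
\pi^+_\hbar:=\pi_\hbar+\sum_i\partial_{t_i}\wedge\zeta_{i*}.$$
This is a Poisson structure, since the $\zeta_{i*}$ commute and
preserve $\pi_\hbar$. It is Hamiltonian for $G$, with $t_i$ as the
hamiltonian of $\zeta_i$.

Equip $X^+$ with the product connection. In the diagram \eqref{eq:form}
for $X^+$ consider the subalgebras of elements whose coefficients do
not involve the $t_i$, the $dt_i$, or the fiber coordinates along
$\cf^*$. The additional term of $A$ is a constant vector field. It acts
by zero on these subalgebras and does not contribute to $\mathcal U$.
So they form a subdiagram. Its arrows are quasi-isomorphisms, by the
acyclicity of the Fedosov differential of $X$ and the
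Hochschild--Kostant--Rosenberg theorem. Hence there is a star-product
$*^+$ corresponding to $\pi_\hbar^+$ within the subdiagram.

Restricting polyvector fields and operators to arguments that are
constant along $\cf^*$ maps the subdiagram to the diagram
\eqref{eq:form} for $X$. This is compatible with $\mathcal U$, because
a Kontsevich graph then contributes zero whenever one of its edges
differentiates along $\cf^*$. Thus $*^+$ restricts to a star-product on
$X$ corresponding to $\pi_\hbar$. An invariant equivalence of
star-products identifies their algebras $\ZZ$, so we may assume that
this restriction is $*$.

Let $(\A,\A^+)$ be either $(\pi_\hbar,\pi_\hbar^+)$ or $(*,*^+)$. Let
$\widehat t_i\equiv t_i$ be the hamiltonians of the $\zeta_i$ in
$\A^+$. They are invariant and commute with all invariants. Every
$f\in\C[X^+]^G[[\hbar]]$ is uniquely written as
$\sum f_\alpha*\widehat t^{\,\alpha}$, where
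$f_\alpha\in\C[X]^G[[\hbar]]$ tend to $0$ $\hbar$-adically, and the
same holds with $K$ in place of $\C[X]^G$. Since $\C(X^+)^G=K(t)$,
remark ($\ddagger$) shows that $f\in\ZZ(\A^+)$ if and only if all
$f_\alpha\in\ZZ(\A)$. So $\ZZ(\A)\subset\ZZ(\A^+)$, and $f\mapsto f_0$
is an algebra retraction. Modulo $\hbar$ it is the restriction to
$t=0$.

We already have an isomorphism $\ZZ(\pi^+_\hbar)\cong\ZZ(*^+)$.
Composing it and its inverse with the inclusions and retractions, we
obtain homomorphisms $\ZZ(\pi_\hbar)\to\ZZ(*)$ and
$\ZZ(*)\to\ZZ(\pi_\hbar)$ that preserve reductions modulo $\hbar$. Each
algebra $\ZZ$ is $\hbar$-adically complete and satisfies
$\ZZ\cap\hbar\C[X][[\hbar]]=\hbar\ZZ$. Therefore both compositions are
bijective, and our homomorphisms are isomorphisms.
\end{proof}

\section{Some special cases}\label{S_cases}
We start with affine symplectic varieties. For Hamiltonian actions the
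next lemma goes back to Losev \cite{LosevHam}.

\begin{Lem}\label{Lem:sep}
If $X$ is affine and symplectic, then \eqref{eq:sep} holds.
\end{Lem}
\begin{proof}
By Luna's slice theorem \cite{Luna}, a general fiber of $X\to X\quo G$
has the form $G\times_HV$. Here $H$ is the reductive stabilizer of a
point $x$ with closed orbit, $\K[V]^H=\K$, and $T_xX$ is the sum of
$\g/\h$, $V$ and a trivial module. Since $T_xX$, $\g$ and $\h$ are
self-dual $H^\circ$-modules, so is $V$. Also $\K[V]^{H^\circ}=\K$, so
$V$ has no summand of the form $U\oplus U^*$ with $U\ne0$. Hence all
simple summands of $V$ are self-dual, and $H^\circ$ acts through a
semisimple group. Its rational invariants are then ratios of regular
ones, so they are constant. Thus a general fiber contains a dense
orbit, which is equivalent to \eqref{eq:sep}.
\end{proof}

\begin{Cor}\label{Cor:sympl}
Let $G$ act by symplectomorphisms on a complex affine symplectic
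variety $X$. For every invariant differential star-product $*$ and the
corresponding $\pi_\hbar$ we have
$\ZA(\C[X]^G[[\hbar]],*)\cong\ZP(\C[X]^G[[\hbar]],\pi_\hbar)$.
\end{Cor}
\begin{proof}
The bivector $\pi_\hbar$ is nondegenerate, so the commutator of two
vector fields preserving it is Hamiltonian. Hence $\pi_\hbar$ is
Hamiltonian for $(G,G)$. Apply Theorem \ref{Thm:main} and Lemma
\ref{Lem:sep}.
\end{proof}

Note that the proof of this corollary passes through the degenerate
Poisson variety $X\times\cf^*$.

Now let $\K$ be arbitrary, let $X$ be affine and symplectic, and let
$\A'$ be a Hamiltonian star-product. Take for $\A$ the trivial
deformation, with $\pi_\hbar=\pi$ and $\widehat H_\xi=H_\xi$. Both
algebras $\Cc_x$ equal $\K[[\hbar]]$. So Theorem \ref{Thm:comp} with
$T=\id$ and Lemma \ref{Lem:sep} give \eqref{eq:Losev}. The proof also
describes the Harish-Chandra map. Write $p\in\K[\tf]^W$ as
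$\sum p_jq_j$ with $p_j\in\K[\af]$ and $q_j\in\K[\af^\perp]^{W_L}$. By
Corollary \ref{Cor:central}, $\widehat q_j{}'\in\K[[\hbar]]$, and
$$\Theta^{-1}(\widehat p\,')=\sum_j\widehat q_j{}'\,\overline p_j.$$
So quantization only moves the $\af^\perp$-component of $\lambda$. This
is the analogue of the $\rho$-shift in \cite{KnopHC}.

\begin{Ex}\label{Ex:HC}
Theorem 1.1 of \cite{Losev} also asserts that \eqref{eq:Losev} can be
made compatible with any identification of $S(\g)^\g[[\hbar]]$ with the
center of the completed enveloping algebra that is the identity modulo
$\hbar$. This is too strong. Let $\mathrm{SL}_2$ act on $T^*\K^2$ with
the Moyal--Weyl product. Then $\K[X]^G=\K[t]$, where $t$ is scaled so
that $\overline q=t^2$ for the quadratic invariant $q$. By Theorem
\ref{Thm:comp}, $\Theta(t^2)=\widehat q\,'$. No isomorphism sends $t^2$
to $\widehat q\,'+\hbar$, because $t^2+\hbar$ is not a square in
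$\K[t][[\hbar]]$. The assumption on the stabilizer in Theorem
\ref{Thm:comp} cannot be omitted either: let $\K^\times$ act on a
point, with hamiltonians $0$ for $\A$ and $\hbar$ for $\A'$.
\end{Ex}

\begin{Ex}\label{Ex:trans}
Let $X=\K^2\times\K^\times$ have coordinates $y,z,w$ and
$\pi=(\partial_y+z\partial_z)\wedge w\partial_w$. The group $\K^\times$
rescales $w$, with hamiltonian $y$. Condition \eqref{eq:sep} holds and
$\ZP(\K[X]^G)=\K[y,z]$. The image of $S(\g)^\g$ is $\K[y]$, and all
rational Casimir functions are constant. The rest of the center comes
from the formal Casimir function $z\exp(-y)$. This is why Theorem
\ref{Thm:comp} is stated in terms of completed local rings.
\end{Ex}

\begin{Ex}\label{Ex:unstable}
Let $X=\K^6$ have coordinates $y_i,w_i$, $i=1,2,3$, and let $\K^\times$
rescale all $w_i$ with weight $1$. Put
$$\pi_\hbar=\sum_i\partial_{y_i}\wedge w_i\partial_{w_i}
+\hbar(\partial_{y_1}\wedge\partial_{y_2}
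+\partial_{y_2}\wedge\partial_{y_3}
+\partial_{y_3}\wedge\partial_{y_1}).$$
The six vector fields involved commute, so the Moyal--Weyl formula
applied to $\pi_\hbar$ defines an invariant star-product. The function
$H=y_1+y_2+y_3$ is a hamiltonian both for this product and for $\pi$.
Since $\pi$ is generically nondegenerate, Theorem \ref{Thm:comp}
applies with $T=\id$ to the trivial deformation and $*$. However,
$$\ZP(\K[X]^G)=\K[y_1,y_2,y_3],\qquad
\ZA(\K[X][[\hbar]]^G)=\K[H][[\hbar]].$$
Thus, without \eqref{eq:sep}, the algebras $\ZZ$ in Theorem
\ref{Thm:comp} cannot be replaced by the full centers.
\end{Ex}

\end{document}
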